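\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g_{CM}}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Singularity of heat kernel measures]{Heat kernel measures on Hilbert-Schmidt groups and the failure of the Cameron-Martin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
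We find all translations which preserve the class of the heat kernel measure on the general, orthogonal and upper triangular Hilbert-Schmidt groups. The metrics are those whose Ricci curvature was computed by Gordina and, on the general group, all metrics with monotone weights. Apart from an explicit group of block rotations, which is typically trivial, every translation gives a singular measure. The reason is that the position of the Brownian motion at one time determines its whole past, up to these rotations. We prove this by solving an inverse problem for a canonical system. As a consequence we disprove Pickrell's conjecture on quasi-invariance for abstract Wiener groups.
\end{abstract}

\keywords{infinite-dimensional groups, heat kernel measure, quasi-invariance, Cameron-Martin group, canonical systems}

\maketitle

\renewcommand{\contentsname}{Table of Contents}
\tableofcontents

\section{Introduction}

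This article answers the question behind M.~Gordina's study of the Ricci curvature of Hilbert-Schmidt groups in \cite{Gor05}: is the heat kernel measure on these groups quasi-invariant under the Cameron-Martin subgroup? Section \ref{S:profile} contains the setting and the probabilistic tools, and Section \ref{S:inverse} a deterministic uniqueness theorem. In Section \ref{S:path} we combine them to recover a Brownian path from its endpoint. In Sections \ref{S:transl} and \ref{S:Pickrell} we classify the translations and discuss Pickrell's conjecture.

\subsection{Motivation: Ricci curvature and the Cameron-Martin theorem}
The Wiener measure is equivalent to its translates by paths of finite energy, and singular to all its other translates. For the heat kernel measure on an infinite-dimensional group $G$, the natural substitute for the paths of finite energy is the Cameron-Martin group $G_{CM}$. The general method for proving quasi-invariance under $G_{CM}$ needs a uniform lower bound on the Ricci curvature of finite-dimensional approximations \cite{Dr97,DG09}.

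Gordina constructed heat kernel measures on Hilbert-Schmidt groups in \cite{Gor00-1,Gor00-2}, and showed in \cite{Gor05} that for a natural family of metrics there is no such bound. This rules out the method but does not decide the question. Indeed, Remark \ref{R:affine} describes a group whose Ricci curvature is $-\infty$ and on which the Cameron-Martin theorem holds.

\subsection{Hilbert-Schmidt groups and their admissible translations}
Let $H$ be a real Hilbert space with orthonormal basis $\{e_i\}_{i\geqslant1}$, and let $e_{ij}$ be the matrix units. Let $HS$ be the space of Hilbert-Schmidt operators, and $GL_{HS}$ the group of invertible operators in $I+HS$. By \emph{weights} we mean numbers $\sigma_{ij}=\sigma_{ji}>0$ with $\sum\sigma_{ij}<\infty$. They are \emph{monotone} if $\sigma_{i+1,j}\leqslant\sigma_{ij}$ for all $i,j$. They are \emph{product weights} if $\sigma_{ij}=\lambda_i^2\lambda_j^2$ with $\lambda_i>0$. We consider three settings, in each of which the tangent space $\g$ is specified by an orthonormal basis.

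\begin{enumerate}
\item[(GL)] $G=GL_{HS}$, the basis is $\sqrt{\sigma_{ij}}\,e_{ij}$, and the weights are monotone.
\item[(SO)] $G=SO_{HS}$, the basis is $\sqrt{\sigma_{ij}/2}\,(e_{ij}-e_{ji})$, $i<j$, with product weights.
\item[(UT)] $G$ consists of the upper triangular elements of $GL_{HS}$ with unit diagonal, and the basis is $\sqrt{\sigma_{ij}}\,e_{ij}$, $i<j$, with product weights.
\end{enumerate}

Product weights become monotone after relabeling the basis. Thus these settings include all three families of \cite[Section 6]{Gor05} in the range $\{\lambda_i\}\in\ell^2$, where the heat kernel measure lives on $G$. Denote by $g_t$ the Brownian motion on $G$, and by $\nu_T$, $h\nu_T$, $\nu_Th$ the laws of $g_T$, $hg_T$, $g_Th$.

Say that $i$ and $i'$ belong to the same \emph{block} if $\sigma_{ij}=\sigma_{i'j}$ for all $j$. Blocks are finite. In (GL) and (SO) let $K$ be the group of block diagonal orthogonal operators in $I+HS$ whose blocks all have determinant one. In (UT) let $K=\{I\}$. Put
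\[
K_{CM}=\Big\{h\in K:\ \sum_{i,j}(h_{ij}-\delta_{ij})^2/\sigma_{ij}<\infty\Big\}.
\]
For product weights with distinct $\lambda_i$ we have $K=\{I\}$.

\begin{thm}\label{T:main}
In each of the three settings let $T>0$ and $h\in G$. If $h\in K_{CM}$, then $h\nu_T$ and $\nu_Th$ are equivalent to $\nu_T$. Otherwise both are singular to $\nu_T$.
\end{thm}

In particular, $\nu_T$ is never quasi-invariant under $G_{CM}$. The cause is the following property, which has no finite-dimensional analog.

\begin{thm}\label{T:path}
In each of the three settings there is a $\sigma$-compact set $\Omega\subset C([0,T];G)$, carrying the law of the Brownian motion, such that for $g,\tilde g\in\Omega$
\[
g_T^{-1}\tilde g_T\in G_{CM}\quad\Longrightarrow\quad g_t^{-1}\tilde g_t\in K\ \text{ for all }t\in[0,T].
\]
Hence, if $K=\{I\}$, the path $(g_t)_{t\leqslant T}$ is almost surely a Borel function of $g_T$, and $\nu_T$ is carried by a $\sigma$-compact set which meets each coset $xG_{CM}$ in at most one point.
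\end{thm}

We also show that $\nu_T$ satisfies no Poincar\'e inequality, and therefore no logarithmic Sobolev inequality (Corollary \ref{C:Poincare}). On $GL_{HS}$ and $SO_{HS}$ both theorems hold with $K=\{I\}$ for Baire generic weights, without any monotonicity or product structure (Corollary \ref{C:generic}). Finally, Section \ref{S:Pickrell} disproves both implications in Pickrell's conjecture \cite[Conjecture 3.2]{Pi11}.

Here is the idea. After rescaling, the remote columns of $g_T$ behave like independent Gaussian vectors with the random covariance $\int_0^Tg_tAg_t^*dt$, where $A$ depends only on the metric. So this integral is a function of $g_T$. Its own remote columns reveal a double integral, and so on. For product weights on $GL_{HS}$ and $SO_{HS}$ the resulting iterated integrals are the Taylor coefficients of the monodromy operator of a canonical system, whose Hamiltonian is built from $g_tAg_t^*$. We prove that the monodromy determines this Hamiltonian.

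We do not classify all covariances. On $SO_{HS}$ some restriction on the weights is necessary (Remark \ref{R:SO}). We do not know whether any nondegenerate covariance on $GL_{HS}$ admits a Cameron-Martin theorem.

\subsection{Historical comments}
Quasi-invariance of heat kernel measures was proved for loop groups by Driver \cite{Dr97}, for Heisenberg-like groups by Driver and Gordina \cite{DG08}, and for semi-infinite nilpotent groups by Melcher \cite{Me09}. Subelliptic versions are in \cite{BGM13,DEM16}. Pickrell \cite{Pi11} proposed a general criterion, and lists the Hilbert-Schmidt groups among the examples in its scope. We know of no earlier solution of the problem for the metrics of \cite{Gor05}.

Recovering a covariance by a law of large numbers is the classical way to prove singularity of Gaussian measures. Kosyak \cite{Ko18} uses averages along the rows of an infinite matrix systematically for Gaussian product measures. Uniqueness theorems for canonical and first order systems go back to de Branges \cite{dB68}; see also \cite{Ma99,Ro14}. We need a version with operator coefficients which are only continuous, and we prove it directly. The plan of showing that a quotient of two solutions is a bounded entire function is the one used by Bennewitz \cite{Be01} for the Borg-Marchenko theorem. Lemma \ref{L:three} uses an indefinite quadratic form, as in the theory of exponential dichotomies \cite{Co78}.

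\section{Profile Assumption and the definition of the heat kernel measure}\label{S:profile}

Sections \ref{S:profile}--\ref{S:path} are not restricted to the three settings above. Let $\g\subset HS$ be a Hilbert space with norm $|\cdot|$ and an orthonormal basis $\{\xi_\alpha\}$ such that $\sum\|\xi_\alpha\|_{HS}^2<\infty$. We write $\|\cdot\|$ for the norm of $H$ and for the operator norm, and $x^{-*}=(x^*)^{-1}$. The time $T>0$ is fixed, and $C$ denotes constants which may change from line to line.

Let $b^\alpha$ be independent real Brownian motions. Put $W_t=\sum b_t^\alpha\xi_\alpha$ and $\Gamma=\frac12\sum\xi_\alpha^2$. The Brownian motion on the group solves the It\^o equation
\begin{equation}\label{E:SDE}
dg_t=g_t(dW_t+\Gamma dt),\qquad g_0=I.
\end{equation}
We use the following standard facts (see \cite{Gor00-2,DZ92} and \cite[Section 2]{Pi11}). The solution is continuous with values in $GL_{HS}$, and $g^{-*}$ solves \eqref{E:SDE} with $-W^*,\Gamma^*$ in place of $W,\Gamma$. The moments of $\sup_{t\leqslant T}\|g_t^{\pm1}\|$ are bounded in terms of $T$ and $\sum\|\xi_\alpha\|^2_{HS}$, by the Burkholder and Gronwall inequalities. The process $g_{s,t}=g_s^{-1}g_t$ solves \eqref{E:SDE} from time $s$. By time reversal, $g_T^{-1}$ has the same law as $g_T$.

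\begin{df}
The law $\nu_T$ of $g_T$ is the \emph{heat kernel measure}. The \emph{Cameron-Martin group} $G_{CM}$ consists of the endpoints of continuous, piecewise $C^1$ paths $k$ with $k_0=I$ for which $k^{-1}\dot k$ is piecewise continuous in $\g$. A \emph{full set} is a $\sigma$-compact set of continuous paths in $GL_{HS}$, starting at $I$, which carries the law of $(g_t)_{t\leqslant T}$.
\end{df}

By inner regularity, every almost sure Borel property of the path holds on some full set. Given numbers $c_n>0$, define the $H$-valued Brownian motions
\[
W^{n,+}=c_n^{-1}We_n,\qquad W^{n,-}=-c_n^{-1}W^*e_n,
\]
and define their covariances by $\la u,A_n^{\epsilon\epsilon'}v\ra=\E\la u,W_1^{n,\epsilon}\ra\la v,W_1^{n,\epsilon'}\ra$.

\begin{as}[Profile Assumption]\label{A:profile}
The operator $\Gamma=\diag(\gamma_i)$ is diagonal. There are an infinite set $S\subset\mathbb N$, numbers $c_n>0$ and a bounded operator $A=\diag(a_i)\geqslant0$ with the following properties, where $n\in S$ and operators converge weakly.
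\begin{enumerate}
\item[(a)] For $\xi\in\g$ the quantity $\|\xi e_n\|+\|\xi^*e_n\|$ is at most $Cc_n|\xi|$, and it is $o(c_n)$ for each fixed $\xi$.
\item[(b)] $A_n^{++}\to A$.
\item[(c)] One of the following holds:
\begin{enumerate}
\item[(I)] $a_i\to0$ as $i\to\infty$, and $A_n^{--}\to A$;
\item[(II)] $\inf_{n\in S}a_n>0$, and $A_n^{+-}\to0$;
\item[(III)] all $\xi\in\g$ are strictly upper triangular, $a_n>0$, and $a_n\geqslant a_j$ for all $j>n$.
\end{enumerate}
\end{enumerate}
\end{as}

This assumption is in force for the rest of this section, and $n$ always runs through $S$. Note that $\gamma_n\to0$ because $\Gamma$ is compact, and that the $A_n^{\epsilon\epsilon'}$ are uniformly bounded by (a). Applying \eqref{E:SDE} to $e_n$ gives
\begin{equation}\label{E:col}
\begin{aligned}
g_te_n&=e^{\gamma_nt}e_n+c_n\int_0^te^{\gamma_n(t-r)}g_r\,dW_r^{n,+},\\
g_{s,t}^{-*}e_n&=e^{\gamma_n(t-s)}e_n+c_n\int_s^te^{\gamma_n(t-r)}g_{s,r}^{-*}\,dW_r^{n,-}.
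\end{aligned}
\end{equation}

\begin{nota}
$\N=\{k\in GL_{HS}:\ \|ke_n-e_n\|+\|k^{-*}e_n-e_n\|=o(c_n)\}$.
\end{nota}

\begin{lem}\label{L:N}
$\N$ is a group, it is stable under $k\mapsto k^{-*}$, and it contains $G_{CM}$.
\end{lem}

\begin{proof}
The first two claims follow from $kk'-I=k(k'-I)+(k-I)$ and $k^{-1}-I=-k^{-1}(k-I)$. If $k_0=I$ and $\dot k=k\xi$, then
\[
k_1e_n-e_n=\int_0^1k_s\xi_se_n\,ds,\qquad k_1^{-*}e_n-e_n=-\int_0^1k_s^{-*}\xi_s^*e_n\,ds.
\]
Both are $o(c_n)$ by (a) and dominated convergence.
\end{proof}

For a predictable $H$-valued process $\phi$ put
\[
I_n^\pm(\phi)=\int_0^T\la\phi_t,dW_t^{n,\pm}\ra,\qquad \|\phi\|_p^p=\E\int_0^T\|\phi_t\|^pdt.
\]
The symbol $\wk$ denotes weak convergence in $L^2$ of the $\sigma$-field generated by the $b^\alpha$.

\begin{lem}\label{L:Ito}
\begin{enumerate}
\item $\|I_n^\pm(\phi)\|_{L^p}\leqslant C\|\phi\|_p$ for $p=2,4$.
\item If $\sup_n\|\phi_n\|_2<\infty$, then $I_n^\pm(\phi_n)\wk0$.
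\item If $\|\phi\|_4,\|\psi\|_4<\infty$ and $A_n^{\epsilon\epsilon'}\to A'$ weakly, then
\[
I_n^\epsilon(\phi)\,I_n^{\epsilon'}(\psi)\wk\int_0^T\la\phi_t,A'\psi_t\ra\,dt.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Burkholder's inequality. For (2), write $Z\in L^2$ as $\E Z+\sum_\alpha\int\zeta^\alpha db^\alpha$. Then $\zeta=\sum\zeta^\alpha\xi_\alpha$ satisfies $\E\int|\zeta_t|^2dt<\infty$, and
\[
\E[ZI_n^+(\phi_n)]=\E\int_0^T\la\phi_n(t),c_n^{-1}\zeta_te_n\ra\,dt.
\]
This tends to $0$ by the Cauchy-Schwarz inequality, (a) and dominated convergence. For $I_n^-$ replace $\zeta$ by $-\zeta^*$.

For (3), It\^o's formula writes the product as $\int\la\phi,A_n^{\epsilon\epsilon'}\psi\ra dt$ plus two stochastic integrals. The first term converges in $L^2$ by dominated convergence. The integrands of the other two are $\phi_tI_n^{\epsilon'}(1_{[0,t]}\psi)$ and $\psi_tI_n^{\epsilon}(1_{[0,t]}\phi)$. They are bounded in $\|\cdot\|_2$ by (1), so (2) applies.
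\end{proof}

The next lemma turns weak limits into functions of a single sample.

\begin{lem}\label{L:Mazur}
Suppose $Y_n^r\wk Y^r$ for countably many indices $r$. Then there are nonrandom, finitely supported probability vectors $p^l$ on $S\cap[l,\infty)$ with $\max_np_n^l\to0$, such that $\sum_np_n^lY_n^r\to Y^r$ almost surely and in $L^2$ for every $r$.
\end{lem}

\begin{proof}
After multiplication by suitable positive constants, the sequences $(Y_n^r)_r$ converge weakly in the Hilbert sum of countably many copies of $L^2$. By Mazur's lemma every tail has a convex combination within $2^{-l}$ of the limit. Average $l$ such combinations with disjoint supports.
\end{proof}

Once the $p^l$ are chosen, we write $\Lim y_n=\lim_l\sum_np_n^ly_n$. The Cauchy-Schwarz inequality gives the following stability property of real sequences. If $\Lim u_n^2$, $\Lim v_n^2$ and $\Lim u_nv_n$ exist and are finite, then
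\begin{equation}\label{E:stable}
\tilde u_n-u_n\to0,\quad \tilde v_n-v_n\to0\quad\Longrightarrow\quad\Lim\tilde u_n\tilde v_n=\Lim u_nv_n.
\end{equation}

\begin{prop}\label{P:outside}
If $h\in GL_{HS}\setminus\N$, then $h\nu_T$ and $\nu_Th$ are singular to $\nu_T$.
\end{prop}

\begin{proof}
Suppose first that $v_n=(he_n-e_n)/c_n$ does not tend to $0$. Restrict $n$ to a subsequence on which $\|v_n\|\geqslant\e>0$, and put
\[
u_n=v_n/\|v_n\|^2,\qquad f_n(x)=c_n^{-1}\la u_n,\,xe_n-e^{\gamma_nT}e_n\ra.
\]
By \eqref{E:col}, $f_n(g_T)=I_n^+(\phi_n)$ and $f_n(hg_T)=e^{\gamma_nT}+I_n^+(\psi_n)$, with $\phi_n,\psi_n$ bounded in $\|\cdot\|_2$. Hence $f_n(g_T)\wk0$ and $f_n(hg_T)\wk1$. By Lemma \ref{L:Mazur} the Borel set $\{\Lim f_n=0\}$ carries $\nu_T$ and is null for $h\nu_T$.

If instead $(h^{-*}e_n-e_n)/c_n$ does not tend to $0$, use $(hg_T)^{-*}=h^{-*}g_T^{-*}$ and the second line of \eqref{E:col}. Finally, $\nu_Th$ is the image of $h^{-1}\nu_T$ under inversion, and $h^{-1}\notin\N$.
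\end{proof}

\section{An inverse problem for canonical systems}\label{S:inverse}

This section is deterministic. Let $B$ be a bounded self-adjoint operator on a complex Hilbert space. Let $\rho_t$ and $\tilde\rho_t$, $0\leqslant t\leqslant T$, be norm continuous paths of invertible operators. For $z\in\mathbb C$ define $U_t(z)$ by
\begin{equation}\label{E:U}
\dot U_t=z\,U_t\,\rho_tB\rho_t^{-1},\qquad U_0=I,
\end{equation}
and define $\tilde U_t(z)$ from $\tilde\rho$ in the same way.

\begin{thm}\label{T:inverse}
Suppose that the spectrum of $B$ is nowhere dense in $\mathbb R$, and that for a dense set of $t\in[0,T]$
\begin{equation}\label{E:imag}
\int_{\mathbb R}\big(\|U_t(i\omega)\|^4+\|\tilde U_t(i\omega)^{-1}\|^4\big)\frac{d\omega}{1+\omega^2}<\infty.
\end{equation}
If $U_T(z)=\tilde U_T(z)$ for all $z$, then $\rho_tB\rho_t^{-1}=\tilde\rho_tB\tilde\rho_t^{-1}$ for all $t$.
\end{thm}

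We first show that for large real $z$ a solution is controlled by its values at the two ends of the interval.

\begin{lem}\label{L:three}
Let $\theta\in\mathbb R$ lie outside the spectrum of $B$. There are $C$ and $z_0$ such that for real $z\geqslant z_0$ every solution of $\dot y=z\rho_tB\rho_t^{-1}y$ satisfies
\[
\|y_t\|\leqslant Ce^{z\theta t}\big(\|y_0\|+e^{-z\theta T}\|y_T\|\big),\qquad0\leqslant t\leqslant T.
\]
\end{lem}

\begin{proof}
The function $w_t=e^{-z\theta t}y_t$ solves $\dot w=z\beta_tw$ with $\beta_t=\rho_t(B-\theta)\rho_t^{-1}$. Put $Q_t^0=\rho_t^{-*}\operatorname{sgn}(B-\theta)\rho_t^{-1}$. Then
\[
Q_t^0\beta_t=\rho_t^{-*}|B-\theta|\rho_t^{-1}\geqslant2\kappa I
\]
for some $\kappa>0$. Choose a $C^1$ path $Q_t$ of self-adjoint operators with $\|Q_t-Q_t^0\|\,\|\beta_t\|\leqslant\kappa$. For large $z$
\[
\frac d{dt}\la Q_tw_t,w_t\ra\geqslant(2z\kappa-\|\dot Q_t\|)\|w_t\|^2\geqslant z\kappa\|w_t\|^2.
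\]
Therefore $z\int_0^T\|w_t\|^2dt\leqslant C(\|w_0\|^2+\|w_T\|^2)$. The equation also gives $\|w_t\|^2\leqslant\|w_0\|^2+Cz\int_0^T\|w_s\|^2ds$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:inverse}}]
Fix $t$ satisfying \eqref{E:imag}, and put $P(z)=\tilde U_t(z)^{-1}U_t(z)$. This is an entire function with $\|P(z)\|\leqslant e^{C|z|}$ and $P(0)=I$. We claim that for each $\e>0$
\begin{equation}\label{E:real}
\|P(z)\|\leqslant C_\e e^{\e T|z|},\qquad z\in\mathbb R.
\end{equation}
Replacing $B$ by $-B$ if necessary, we need only consider large positive $z$.

Let $b=\sup_s\|\rho_sB\rho_s^{-1}\|$. Choose $\theta_0<\dots<\theta_r$ outside the spectrum of $B$, with $\theta_0<-b$, $\theta_r>b$ and $\theta_j-\theta_{j-1}<\e$. The spectrum of $R=(U_TU_T^*)^{1/2}$ lies in $[e^{-zbT},e^{zbT}]$. Let $\Pi_j$ be the spectral projection of $R$ for the interval $[e^{z\theta_{j-1}T},e^{z\theta_jT})$, so that $\sum_j\Pi_j=I$. Since $\tilde U_T=U_T$, for $u$ in the range of $\Pi_j$ we have
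\[
\|U_T^*u\|=\|Ru\|\leqslant e^{z\theta_jT}\|u\|,\qquad\|\tilde U_T^{-1}u\|=\|R^{-1}u\|\leqslant e^{-z\theta_{j-1}T}\|u\|.
\]
The function $y_s=U_s^*u$ solves $\dot y=z\rho^{-*}B\rho^*y$, and $y_s=\tilde U_s^{-1}u$ solves $\dot y=z\tilde\rho(-B)\tilde\rho^{-1}y$. Apply Lemma \ref{L:three} to the first with $\theta_j$ and to the second with $-\theta_{j-1}$. This gives
\[
\|\Pi_jU_t\|\leqslant C_\e e^{z\theta_jt},\qquad\|\tilde U_t^{-1}\Pi_j\|\leqslant C_\e e^{-z\theta_{j-1}t}.
\]
Since $P=\sum_j(\tilde U_t^{-1}\Pi_j)(\Pi_jU_t)$, we obtain \eqref{E:real}.

Now let $F(z)$ be any matrix coefficient of $(P(z)-I)/z$. It is entire of exponential type. By \eqref{E:imag} it is square integrable on the imaginary axis, so by the Paley-Wiener theorem it is bounded there, say by $m$. For $\delta>0$ the function $F(z)e^{-\delta z}$ is bounded on the positive real axis by \eqref{E:real}. By the Phragm\'en-Lindel\"of theorem it is bounded in the first and fourth quadrants, and hence it is bounded by $m$ in the right half-plane. Let $\delta\to0$ and argue likewise in the left half-plane. Thus $F$ is bounded, hence constant, hence zero.

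So $U_t=\tilde U_t$ for a dense set of $t$, and by continuity for all $t$. Differentiating in $t$ completes the proof.
\end{proof}

\section{The endpoint of the Brownian motion and its path}\label{S:path}

\begin{thm}\label{T:rigid}
Suppose Assumption \ref{A:profile} holds. There is a full set $\Omega$ with the following property. If $g,\tilde g\in\Omega$ and $g_T^{-1}\tilde g_T\in\N$, then $k_t=g_t^{-1}\tilde g_t$ satisfies
\[
k_tAk_t^*=A,\qquad0\leqslant t\leqslant T.
\]
In case \textup{(I)} we also have $k_t^{-*}Ak_t^{-1}=A$.
\end{thm}

In both parts of the proof a tilde marks an object computed from $\tilde g$, and $k=k_T$.

\subsection{Case (I): the monodromy}
We work on $H\oplus H$, with basis $e_{(i,\pm)}$. Let $J$ exchange the two summands, and put
\[
\mathbf g=g\oplus g^{-*},\quad\mathbf W=W\oplus(-W^*),\quad\boldsymbol\Gamma=\Gamma\oplus\Gamma,\quad\mathbf A=A\oplus A,\quad B=\mathbf AJ.
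\]
Then $B$ is compact and self-adjoint, and $d\mathbf g=\mathbf g(d\mathbf W+\boldsymbol\Gamma dt)$. Since $\mathbf g^{-1}=J\mathbf g^*J$, we have $\mathbf gB\mathbf g^{-1}=\mathbf g\mathbf A\mathbf g^*J$. Let $U_t(z)=\sum_mz^mU_t^{(m)}$ solve \eqref{E:U} with $\rho=\mathbf g$, on the complexified space. Thus
\begin{equation}\label{E:rec}
U^{(0)}_t=I,\qquad U_t^{(m+1)}J=\int_0^tU_s^{(m)}\mathbf g_s\mathbf A\mathbf g_s^*\,ds.
\end{equation}
Put $X_t^{(m)}=U_t^{(m)}\mathbf g_t$, and for an index $p$ of the doubled basis let
\[
x_{n,\pm}^{m,p}(t)=c_n^{-1}\la e_p,X_t^{(m)}e_{(n,\pm)}\ra.
\]

\begin{lem}\label{L:mono}
Every product $x_{n,\epsilon}^{m,p}(T)\,x_{n,\epsilon}^{m',q}(T)$ converges weakly in $L^2$, and
\begin{equation}\label{E:mono}
\sum_{\epsilon=\pm}x_{n,\epsilon}^{m,p}(T)\,x_{n,\epsilon}^{0,q}(T)\wk\la e_p,U_T^{(m+1)}Je_q\ra.
\end{equation}
\end{lem}

\begin{proof}
With $X^{(-1)}=0$ we have $dX^{(m)}=X^{(m)}(d\mathbf W+\boldsymbol\Gamma dt)+X^{(m-1)}B\,dt$. Let $\phi_\pm^{m,p}(t)$ be the two components of $(X_t^{(m)})^*e_p$. These processes have finite moments of all orders. For large $n$ the initial values vanish, and
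\[
x_{n,\pm}^{m,p}(t)=I_n^\pm(1_{[0,t]}\phi_\pm^{m,p})+\int_0^t\big(\gamma_nx_{n,\pm}^{m,p}(s)+a_nx_{n,\mp}^{m-1,p}(s)\big)ds.
\]
By Lemma \ref{L:Ito}(1), Gronwall's inequality and induction on $m$, these variables are bounded in $L^4$ uniformly in $n$ and $t$. Since $\gamma_n\to0$ and $a_n\to0$, it follows that $x_{n,\pm}^{m,p}(T)-I_n^\pm(\phi_\pm^{m,p})\to0$ in $L^4$. Lemma \ref{L:Ito}(3) now gives the weak convergence of all the products. The limit of the left side of \eqref{E:mono} is $\int_0^T\la e_p,X_t^{(m)}\mathbf A\mathbf g_t^*e_q\ra dt$, and this is the right side by \eqref{E:rec}.
\end{proof}

\begin{lem}\label{L:imag}
For $t\leqslant T$ we have $\sup_{\omega\in\mathbb R}\E\|U_t(i\omega)^{\pm1}\|^4<\infty$.
\end{lem}

\begin{proof}
Let $V_t=e^{i\omega tB}$, which is unitary, and let $Y_t=U_t(i\omega)\mathbf g_tV_t^{-1}$. Then $Y_0=I$ and
\[
dY=YV(d\mathbf W+\boldsymbol\Gamma dt)V^{-1},\qquad dY^{-1}=V(-d\mathbf W+\boldsymbol\Gamma dt)V^{-1}Y^{-1}.
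\]
The Hilbert-Schmidt norms of the coefficients do not depend on $\omega$. So the Burkholder and Gronwall inequalities bound all moments of $\|Y_t^{\pm1}\|$ uniformly in $\omega$. Now apply H\"older's inequality to $U_t(i\omega)=Y_tV_t\mathbf g_t^{-1}$ and to its inverse.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:rigid} in case (I)}]
Apply Lemma \ref{L:Mazur} to all the products in Lemma \ref{L:mono}. Choose a full set $\Omega$ on which each of them has a finite $\Lim$, and on which \eqref{E:mono} holds with $\Lim$ in place of the weak limit. By Lemma \ref{L:imag} and Fubini's theorem we may also require that $\int\|U_t(i\omega)^{\pm1}\|^4(1+\omega^2)^{-1}d\omega<\infty$ on $\Omega$ for all rational $t\leqslant T$.

Let $g,\tilde g\in\Omega$ and $k\in\N$. We show by induction that $\tilde U_T^{(m)}=U_T^{(m)}$. This is clear for $m=0$. If it holds for $m$, then $\tilde X_T^{(m)}=X_T^{(m)}(k\oplus k^{-*})$. By the definition of $\N$,
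\[
\tilde x_{n,\pm}^{m,p}(T)-x_{n,\pm}^{m,p}(T)\to0,\qquad\tilde x_{n,\pm}^{0,q}(T)-x_{n,\pm}^{0,q}(T)\to0.
\]
Then \eqref{E:stable} and \eqref{E:mono} give $\tilde U_T^{(m+1)}=U_T^{(m+1)}$.

Hence $\tilde U_T(z)=U_T(z)$ for all $z$. By Theorem \ref{T:inverse}, $\tilde{\mathbf g}_t\mathbf A\tilde{\mathbf g}_t^*=\mathbf g_t\mathbf A\mathbf g_t^*$ for all $t$. The two diagonal blocks of this identity are the two assertions.
\end{proof}

\subsection{Cases (II) and (III): moments in time}
For $m\geqslant0$ put $w_m(s)=(T-s)^m/m!$ and
\[
D_m=\int_0^Tw_m(s)\,g_sAg_s^*\,ds,\qquad X_m=D_mg_T^{-*}=\int_0^Tw_m(s)\,g_sAg_{s,T}^{-*}\,ds.
\]
Let $y_n^j=c_n^{-1}(g_T)_{jn}$ and $x_n^{m,i}=(a_nc_n)^{-1}(X_m)_{in}$. In case (III) let $P_n$ be the projection onto the closed span of $\{e_j:j>n\}$. Then $\|P_nA\|\leqslant a_n$, and $P_nx=P_nxP_n$ for upper triangular $x$. Therefore
\begin{equation}\label{E:tri}
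\|P_ng_{s,t}^{-1}Av\|\leqslant a_n\|g_{s,t}^{-1}\|\,\|P_nv\|,\qquad v\in H.
\end{equation}

\begin{lem}\label{L:moments}
The sequences $y_n^j$ and $x_n^{m,i}$ are bounded in $L^4$, and
\begin{equation}\label{E:moments}
y_n^iy_n^j\wk(D_0)_{ij},\qquad x_n^{m,i}y_n^j\wk(D_{m+1})_{ij}.
\end{equation}
The statements which involve only $y$ hold in case \textup{(I)} as well.
\end{lem}

\begin{proof}
By \eqref{E:col}, $c_n^{-1}(g_s)_{in}-I_n^+(1_{[0,s]}g^*e_i)\to0$ in $L^4$, uniformly in $s$. So Lemma \ref{L:Ito} gives
\begin{equation}\label{E:first}
c_n^{-1}(g_s)_{in}\,y_n^j\wk\int_0^s(g_rAg_r^*)_{ij}\,dr,
\end{equation}
which for $s=T$ is the first limit. Next, by the second line of \eqref{E:col},
\[
\frac{(g_sAg_{s,T}^{-*})_{in}}{a_nc_n}=e^{\gamma_n(T-s)}\frac{(g_s)_{in}}{c_n}+r_n(s),\qquad r_n(s)=a_n^{-1}I_n^-\big(e^{\gamma_n(T-\cdot)}\psi^s\big),
\]
where $\psi_t^s=1_{\{t>s\}}g_{s,t}^{-1}Ag_s^*e_i$ is predictable. We claim that $r_n(s)$ is bounded in $L^4$ uniformly in $n$ and $s$, and that $r_n(s)y_n^j\wk0$.

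In case (II) this follows from Lemma \ref{L:Ito}, because $1/a_n$ is bounded, $\gamma_n\to0$ and $A_n^{+-}\to0$. In case (III) the process $W^{n,-}$ takes values in $P_nH$, so $\psi^s$ may be replaced by $P_n\psi^s$. By \eqref{E:tri}, $a_n^{-1}\|P_n\psi_t^s\|\leqslant\|g_{s,t}^{-1}\|\,\|P_ng_s^*e_i\|$. Hence $r_n(s)$ is uniformly bounded in $L^4$ and tends to $0$ there, by dominated convergence.

Now multiply by $w_m(s)$, integrate in $s$ and use \eqref{E:first}. The weak limit of $x_n^{m,i}y_n^j$ is $\int_0^Tw_m(s)\int_0^s(g_rAg_r^*)_{ij}\,dr\,ds=(D_{m+1})_{ij}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:rigid} in cases (II) and (III)}]
Pass to a subsequence of $S$ along which all the squares $(x_n^{m,i})^2$ converge weakly in $L^2$. Apply Lemma \ref{L:Mazur} to these squares and to the products in \eqref{E:moments}. Let $\Omega$ be a full set on which all the resulting $\Lim$ relations hold. In case (III) require also that the paths be upper triangular with unit diagonal.

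Let $g,\tilde g\in\Omega$ and $k\in\N$. Then $\tilde y_n^j-y_n^j\to0$, so $\tilde D_0=D_0$ by \eqref{E:stable}. If $\tilde D_m=D_m$, then $\tilde X_m=X_mk^{-*}$, and
\[
\tilde x_n^{m,i}-x_n^{m,i}=(a_nc_n)^{-1}\la X_m^*e_i,\,k^{-*}e_n-e_n\ra.
\]
In case (II) this tends to $0$ by the definition of $\N$. In case (III) the same holds, because $k^{-*}e_n-e_n\in P_nH$ and $\|P_nX_m^*e_i\|=O(a_n)$ by \eqref{E:tri}. Thus $\tilde D_{m+1}=D_{m+1}$.

The continuous functions $g_tAg_t^*$ and $\tilde g_tA\tilde g_t^*$ therefore have the same integral against every polynomial in $t$. So they coincide.
\end{proof}

\begin{lem}\label{L:alg}
Let $E\geqslant0$ be bounded and injective. If $kEk^*=E=k^{-*}Ek^{-1}$, then $k$ is orthogonal and commutes with $E$.
\end{lem}

\begin{proof}
Multiplying the two identities gives $kE^2k^{-1}=E^2$. So $k$ commutes with $E$, and then $Ekk^*=E$.
\end{proof}

\begin{cor}\label{C:general}
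Suppose Assumption \ref{A:profile} holds. Then $\nu_Th$ is singular to $\nu_T$ unless $hAh^*=A$. In case \textup{(I)} with $A$ injective, it is singular unless $h$ is orthogonal and commutes with $A$. If moreover the $a_i$ are distinct, then $g,\tilde g\in\Omega$ and $g_T^{-1}\tilde g_T\in\N$ imply $g=\tilde g$, and $\nu_Th$ is singular to $\nu_T$ for all $h\neq I$.
\end{cor}

\begin{proof}
By Proposition \ref{P:outside} we may assume $h\in\N$. The $\sigma$-compact set $\Omega_T=\{g_T:g\in\Omega\}$ carries $\nu_T$. If $\nu_Th$ is not singular to $\nu_T$, then $\Omega_Th$ meets $\Omega_T$, so that $h=g_T^{-1}\tilde g_T$ with $g,\tilde g\in\Omega$. Apply Theorem \ref{T:rigid} and Lemma \ref{L:alg}. If the $a_i$ are distinct, then $k_t$ is diagonal with entries $\pm1$. It is continuous and $k_0=I$, so $k_t=I$.
\end{proof}

\section{Translations of the heat kernel measure}\label{S:transl}

We return to the three settings of the introduction. Theorem \ref{T:path} is contained in the next proposition, by Lemma \ref{L:N} and the fact that a continuous injection of a $\sigma$-compact metric space has a Borel inverse.

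\begin{prop}\label{P:K}
In each of the settings \textup{(GL)}, \textup{(SO)}, \textup{(UT)} Assumption \ref{A:profile} holds, and
\begin{equation}\label{E:sum}
\sum_{n\in S}c_n^{-2}\big(\|\xi e_n\|^2+\|\xi^*e_n\|^2\big)\leqslant C|\xi|^2,\qquad\xi\in\g.
\end{equation}
There is a full set $\Omega$ such that $g,\tilde g\in\Omega$ and $g_T^{-1}\tilde g_T\in\N$ imply $k_t=g_t^{-1}\tilde g_t\in K$ for all $t\leqslant T$.
\end{prop}

We prove this for each group in turn. Note that \eqref{E:sum} implies (a), and that $\Gamma$ is diagonal because each $\xi_\alpha^2$ is.

\subsection{General Hilbert-Schmidt group}
Take $c_n^2=\sigma_{1n}$. Since $\sigma_{in}\leqslant c_n^2$ and $|\xi|^2=\sum\xi_{ij}^2/\sigma_{ij}$, the bound \eqref{E:sum} holds. We have
\[
A_n^{++}=A_n^{--}=\diag(\sigma_{in}/\sigma_{1n})_i,\qquad A_n^{+-}=-(\sigma_{nn}/\sigma_{1n})\,e_{nn}.
\]
Choose $S$ so that $\sigma_{in}/\sigma_{1n}$ converges for every $i$. The limits satisfy $1=a_1\geqslant a_2\geqslant\dots\geqslant0$. We are in case (I) if $a_i\to0$, and in case (II) otherwise.

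The weights are symmetric, so $g^{-*}$ has the same law as $g$. Intersect the full set of Theorem \ref{T:rigid} with its image under $g\mapsto g^{-*}$. For $g,\tilde g$ in this intersection with $g_T^{-1}\tilde g_T\in\N$, the identities
\begin{equation}\label{E:both}
g_tEg_t^*=\tilde g_tE\tilde g_t^*,\qquad g_t^{-*}Eg_t^{-1}=\tilde g_t^{-*}E\tilde g_t^{-1},\qquad0\leqslant t\leqslant T,
\end{equation}
hold with $E=A$. The operator $A$ need not be injective or separate the blocks, so we improve it by taking quadratic variations.

Let $E=\diag(\eta_i)$ be bounded, and put $M=gEg^*$ and $L=g^{-*}Eg^{-1}$. Then $M-E$ is a continuous $HS$-valued semimartingale with martingale part $\int g(dW\,E+E\,dW^*)g^*$, and $g^*Lg=E$. Hence along dyadic partitions of $[0,t]$, in probability,
\begin{equation}\label{E:QV}
\sum_l(M_{t_{l+1}}-M_{t_l})L_{t_l}(M_{t_{l+1}}-M_{t_l})\to\int_0^tg_s\Psi(E)g_s^*\,ds,
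\end{equation}
where $\Psi(E)=\sum_\alpha(\xi_\alpha E+E\xi_\alpha^*)E(\xi_\alpha E+E\xi_\alpha^*)$. For $\xi_\alpha=\sqrt{\sigma_{ij}}\,e_{ij}$ the factor in parentheses is $\sqrt{\sigma_{ij}}\,\eta_j(e_{ij}+e_{ji})$. So $\Psi(E)$ is diagonal, with entries
\begin{equation}\label{E:Psi}
\Psi(E)_{ii}=\sum_j\sigma_{ij}\eta_j^3+\eta_i^2\sum_j\sigma_{ij}\eta_j+2\sigma_{ii}\eta_i^3.
\end{equation}
Shrink the full set so that \eqref{E:QV} holds pathwise, along a fixed subsequence of partitions, for all rational $t\leqslant T$, for $E=A$ and $E=\Psi(A)$, and for both $g$ and $g^{-*}$. The left side of \eqref{E:QV} depends only on $M$ and $L$. Thus \eqref{E:both} passes from $A$ to $\Psi(A)$, and then to $E_2=\Psi(\Psi(A))$.

If the $\eta_i$ are nonnegative, nonincreasing and not all zero, then each of the three terms in \eqref{E:Psi} is nonincreasing in $i$, and the first is positive. So $\Psi(A)$ and $E_2$ have positive nonincreasing entries. If $(E_2)_{ii}=(E_2)_{i'i'}$ with $i<i'$, then the first terms agree, that is,
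\[
\sum_j(\sigma_{ij}-\sigma_{i'j})\Psi(A)_{jj}^3=0.
\]
All summands are nonnegative, so $i$ and $i'$ lie in the same block. By Lemma \ref{L:alg}, $k_t$ is orthogonal and commutes with $E_2$, so it is block diagonal. The determinant of each block is continuous in $t$, hence equal to $1$. Thus $k_t\in K$.

\subsection{Orthogonal Hilbert-Schmidt group}
Let $\Lambda=\diag(\lambda_i)$. The elements of $\g$ are $\xi=\Lambda x\Lambda$ with $x$ skew-symmetric, and $|\xi|=\|x\|_{HS}$. Take $S=\mathbb N$ and $c_n=\lambda_n/\sqrt2$. Since $\xi e_n=\lambda_n\Lambda xe_n$, the bound \eqref{E:sum} holds. Also $A_n^{++}=A_n^{--}=\Lambda^2-\lambda_n^2e_{nn}$, so we are in case (I) with $A=\Lambda^2$. By Theorem \ref{T:rigid} and Lemma \ref{L:alg}, $k_t$ is orthogonal and commutes with $\Lambda$. By continuity, $k_t\in K$.

\subsection{Upper triangular Hilbert-Schmidt group}
Now $\xi=\Lambda x\Lambda$ with $x$ strictly upper triangular, and \eqref{E:sum} holds with $c_n=\lambda_n$. We have $A_n^{++}=\sum_{i<n}\lambda_i^2e_{ii}$, so again $A=\Lambda^2$. The set $S=\{n:\lambda_n\geqslant\lambda_j\text{ for all }j>n\}$ is infinite because $\lambda_n\to0$, and we are in case (III). The diagonal entries of the identity $k_tAk_t^*=A$ read $\sum_{j>i}(k_t)_{ij}^2\lambda_j^2=0$. So $k_t=I$. This completes the proof of Proposition \ref{P:K}. \qed

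\subsection{Equivalence and singularity}
In (GL) and (SO) the weight $\sigma_{ij}$ depends only on the blocks of $i$ and $j$. Hence conjugation by an element of $K$ is an orthogonal transformation of $\g$. In particular it fixes $\Gamma$.

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
Both $\nu_T$ and $K_{CM}$ are invariant under inversion, so it is enough to consider $\nu_Th$.

\emph{Step 1: $h\notin K\cap\N$.} If $h\notin\N$, use Proposition \ref{P:outside}. If $h\in\N\setminus K$, then by Proposition \ref{P:K} the set $\Omega_T=\{g_T:g\in\Omega\}$ is disjoint from $\Omega_Th$. In both cases the measures are singular. This settles (UT), where $K=\{I\}$.

\emph{Step 2: $h\in K_{CM}$.} Each block of $h$ has a skew-symmetric logarithm whose Hilbert-Schmidt norm is at most $\pi/2$ times that of the same block of $h-I$. So $h=e^x$ with $x\in\g$ skew-symmetric and block diagonal. Put $h_t=e^{tx/T}$. Then $g_th_t$ solves \eqref{E:SDE} with $W_t$ replaced by $\int_0^th_s^{-1}dW_sh_s+tx/T$. The integral has the same law as $W$, so by the classical Cameron-Martin theorem the law of $g_Th$ is equivalent to $\nu_T$.

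\emph{Step 3: $h\in(K\cap\N)\setminus K_{CM}$.} Let $W^d$ be the block diagonal part of $W$, and let $R$ solve $dR=R(dW^d+\Gamma dt)$, $R_0=I$. We first express $R_T$ through the path $g$. For the projection $P$ onto a block and $t_l=lT/N$ we claim that in $L^2$, as $N\to\infty$,
\begin{equation}\label{E:prod}
(Pg_{t_0,t_1}P)(Pg_{t_1,t_2}P)\cdots(Pg_{t_{N-1},t_N}P)\to PR_TP.
\end{equation}
Indeed, the factors $Pg_{t_{l-1},t_l}P$ and $PR_{t_{l-1}}^{-1}R_{t_l}P$ are independent of the past at time $t_{l-1}$ and have the same mean $e^{T\Gamma/N}P$. In $L^2$ they differ from $P$ by $O(N^{-1/2})$ and from each other by $O(N^{-1})$. So the mean square distance $\delta_l$ between the two products of the first $l$ factors satisfies $\delta_l\leqslant(1+C/N)\delta_{l-1}+C/N^2$, and $\delta_N\to0$.

Shrink $\Omega$ so that the products in \eqref{E:prod} converge on $\Omega$, for every block, along a fixed sequence of $N$. Call the block diagonal limit $R_T(g)$. If $g,\tilde g\in\Omega$ and $\tilde g_T=g_Th$, then $\tilde g_t=g_tk_t$ with $k_t\in K$. The $k_t$ commute with $P$ and cancel in \eqref{E:prod}, so
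\begin{equation}\label{E:equiv}
R_T(\tilde g)=R_T(g)h.
\end{equation}

For a block diagonal $y$ with finitely many nonzero entries put
\[
q(y)=\sum\sigma_{ij}y_{ij}^2,\qquad\ell_y(g)=\la y,R_T(g)e^{-T\Gamma}-I\ra_{HS}.
\]
We have $R_Te^{-T\Gamma}-I=\int_0^TR_t\,dW_t^d\,e^{-t\Gamma}$. Since $\sigma$ is constant on each diagonal block,
\[
\E\,\ell_y^2\leqslant\E\int_0^Tq(R_t^*ye^{-t\Gamma})\,dt\leqslant Cq(y).
\]
Because $h\notin K_{CM}$, there are $y_l$ with $\la y_l,h-I\ra_{HS}=1$ and $q(y_l)=q(y_lh^*)\leqslant2^{-l}$. Shrink $\Omega$ once more, so that $\ell_{y_l}\to0$ and $\ell_{y_lh^*}\to0$ on $\Omega$. But \eqref{E:equiv} gives $\ell_{y_l}(\tilde g)=\ell_{y_lh^*}(g)+1$. So there is no pair $g,\tilde g\in\Omega$ with $\tilde g_T=g_Th$, and the measures are singular.
\end{proof}

For a function $f$ on $G$ put $\xi f(x)=\frac d{ds}f(xe^{s\xi})|_{s=0}$ and $|\nabla f|^2=\sum_\alpha(\xi_\alpha f)^2$.

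\begin{cor}\label{C:Poincare}
In each of the three settings there is no constant $C$ such that $\operatorname{Var}_{\nu_T}f\leqslant C\int|\nabla f|^2d\nu_T$ for all polynomials $f$ in the matrix entries.
\end{cor}

\begin{proof}
Fix $i,j$. By Lemmas \ref{L:moments} and \ref{L:Mazur} there are polynomials $f_l(x)=\sum_np_n^lc_n^{-2}x_{in}x_{jn}$ with $f_l(g_T)\to(D_0)_{ij}$ in $L^2$ and $\max_np_n^l\to0$. By \eqref{E:sum},
\[
|\nabla f_l(x)|^2\leqslant C\|x\|^2\sum_n(p_n^l)^2c_n^{-2}(x_{in}^2+x_{jn}^2),
\]
and the $\nu_T$-integral of the right side is $O(\max_np_n^l)$. So the inequality would force $D_0$ to be nonrandom.

Let $m(t)=\int_0^t\E\,g_rAg_r^*\,dr$. The conditional expectation of $D_0$ given the path up to time $s$ is $\int_0^sg_rAg_r^*dr+g_sm(T-s)g_s^*$. If it is constant, its martingale part vanishes, so $\xi m(t)+m(t)\xi^*=0$ for all $\xi\in\g$ and $0<t<T$. Dividing by $t$ and letting $t\to0$ gives $\xi A+A\xi^*=0$. This fails for $e_{11}$ in (GL), for $e_{ij}-e_{ji}$ with $\lambda_i\ne\lambda_j$ in (SO), and for $e_{12}$ in (UT).
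\end{proof}

The set of all weights, with the $\ell^1$ topology, is a Baire space.

\begin{cor}\label{C:generic}
For a dense $G_\delta$ set of weights, on both $GL_{HS}$ and $SO_{HS}$, the conclusions of Theorems \ref{T:main} and \ref{T:path} hold with $K=\{I\}$.
\end{cor}

\begin{proof}
Let $O_m$ be the set of weights for which $\sup_i|\sigma_{in}/\sigma_{1n}-2^{1-i}|<1/m$ for some $n>m$. It is open. It is dense, since we may replace a remote row and the corresponding column by $(\e2^{-i})_i$. For weights in $\bigcap_mO_m$, Assumption \ref{A:profile} holds in case (I) with $A=\diag(2^{1-i})$. Here $c_n^2=\sigma_{1n}$ on $GL_{HS}$ and $c_n^2=\sigma_{1n}/2$ on $SO_{HS}$. Apply Corollary \ref{C:general}.
\end{proof}

\section{Is there a Hilbert-Schmidt criterion for quasi-invariance?}\label{S:Pickrell}

An \emph{abstract Wiener group} is an inclusion of a Hilbert Lie group into a Banach Lie group such that the inclusion of the Lie algebras is an abstract Wiener space. Pickrell \cite[Conjecture 3.2]{Pi11} conjectured that the class of $\nu_T$ is invariant under left and right translation by $h$ if and only if two conditions hold: $h$ lies in the identity component of the Hilbert group, and $\Ad(h)^*\Ad(h)-I$ is Hilbert-Schmidt on its Lie algebra. At the end of the same section he asked whether a Hilbert-Schmidt perturbation of the inner product preserves the class of $\nu_T$.

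\begin{thm}\label{T:Pickrell}
Let $\mu_1>\mu_2>\dots>0$ with $\sum n\mu_n<\infty$, and consider $GL_{HS}$ with the weights $\sigma_{ij}=\mu_{\max(i,j)}$. These data define an abstract Wiener group with the following properties.
\begin{enumerate}
\item For every $m$ and every $h\in SO(m)\setminus\{I\}$, the element $h$ lies in the identity component of the Hilbert group and $\Ad(h)^*\Ad(h)-I$ has finite rank. Nevertheless $h\nu_T$ and $\nu_Th$ are singular to $\nu_T$.
\item There is a rank one perturbation of the inner product whose heat kernel measure is not equivalent to $\nu_T$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\sum_j\sigma_{ij}\sigma_{jk}\leqslant(\sum_j\mu_j)\sigma_{ik}$. By the Cauchy-Schwarz inequality, $|xy|\leqslant C|x||y|$ on $\g$. So the invertible elements of the Banach algebra $\mathbb RI+\g$ which lie in $I+\g$ form a Hilbert Lie group, and it contains $SO(m)$. The inclusion $\g\subset HS$ is a Hilbert-Schmidt operator, so we have an abstract Wiener group.

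For $j>m$ the first $m$ entries of the $j$th row and of the $j$th column all have weight $\mu_j$. Hence $\Ad(h)$ preserves the space of $m\times m$ matrices and acts orthogonally on its orthogonal complement. Thus $\Ad(h)^*\Ad(h)-I$ has rank at most $m^2$. The weights are monotone and their rows are distinct, so $K=\{I\}$. Now (1) follows from Theorem \ref{T:main}.

For (2) replace $\sigma_{11}$ by $\mu_2$. The new weights are monotone and $\{1,2\}$ is a block. By Theorem \ref{T:main} the new measure is quasi-invariant under $SO(2)$, while $\nu_T$ is not.
\end{proof}

\begin{rem}\label{R:affine}
The other implication in the conjecture fails for a simpler reason. Consider $(0,\infty)\times H$ with the product $(a,v)(a',v')=(aa',v+av')$. Take the tangent space $\mathbb R\oplus\Lambda H$ with norm $|(s,\Lambda u)|^2=s^2+\|u\|^2$, where $\Lambda$ is Hilbert-Schmidt and injective. The Cameron-Martin group is the infinite-dimensional hyperbolic space, whose Ricci curvature is $-\infty$.

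Here $g_T$ has the law of $(e^{\beta_T},\sqrt D\,\Lambda Z)$, where $\beta$ is a real Brownian motion, $D=\int_0^Te^{2\beta_t}dt$, and $Z$ is an independent standard Gaussian sequence. By Yor's formula \cite{Yo92} the pair $(e^{\beta_T},D)$ has a real analytic density on $(0,\infty)^2$, so its law is equivalent to Lebesgue measure. Left translation by $(r,0)$ replaces this pair by $(re^{\beta_T},r^2D)$, and so preserves the class of $\nu_T$. Left translation by $(1,v)$ with $v\in\Lambda H$ does so too, by the Cameron-Martin theorem applied conditionally on $\beta$. Right translations follow by inversion. However, $\Ad(r,0)=1\oplus rI$, so $\Ad(r,0)^*\Ad(r,0)-I$ is not compact for $r\ne1$.
\end{rem}

\begin{rem}\label{R:SO}
On $SO_{HS}$ the weights of Theorem \ref{T:Pickrell} behave differently: $\nu_T$ is quasi-invariant under every $SO(m)$. Indeed, $W=\sum_n(\mu_n-\mu_{n+1})^{1/2}V^n$, where the $V^n$ are independent standard Brownian motions in $\mathfrak{so}(n)$. Let $W'$ be the sum over $n\leqslant m$, let $W''=W-W'$, and let $g'$ be the Brownian motion on $SO(m)$ driven by $W'$. Then $g''=g(g')^{-1}$ is driven by $\int g'dW''(g')^{-1}$. This process is independent of $g'$, because the law of $W''$ is invariant under conjugation by $SO(m)$. So $g_T=g_T''g_T'$ with independent factors, and the law of $g_T'$ is equivalent to Haar measure on $SO(m)$. Thus in Theorem \ref{T:main} the product weights in (SO) cannot be replaced by arbitrary monotone weights.
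\end{rem}

\end{document}
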